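\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\dd}{\hbox{-}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newtheorem{thm}{}[section]

\title{Short proofs for oriented paths and stars\\ in graphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott and Seymour proved that an oriented graph with bounded clique number and large enough
chromatic number contains the path $\rightarrow\leftarrow\leftarrow$, and any given oriented star, as induced subdigraphs.
We give short proofs of both theorems. For the path, an argument with strong components yields the bound
$\chi\le\omega 2^{\omega-1}$. For stars, we use induction on the size of the largest transitive tournament instead of
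the clique number, and this removes the case analysis from the original proof.
\end{abstract}

\section{Introduction}

Throughout, a {\em digraph} is an orientation of a finite simple graph, and $u\to v$ means that there is an edge with tail $u$
and head $v$. Adjacency, neighbours, cliques, stable sets, distance, the chromatic number $\chi$ and the clique number $\omega$ all
refer to the underlying graph, and so do paths unless they are called directed. For a set $X$ of vertices, $\chi(X)$ and
$\omega(X)$ refer to the subdigraph induced on $X$, and $X$ is {\em acyclic} if that subdigraph has no directed cycle.
The parts of a partition may be empty.

A digraph $H$ is {\em $\chi$-bounding} if the digraphs with no induced copy of $H$ have chromatic number bounded by a function
of their clique number. By a theorem of Erd\H{o}s~\cite{erdos}, such an $H$ must be an oriented forest. For undirected graphs, Gy\'arf\'as~\cite{gyarfastree} and
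Sumner~\cite{sumner} conjectured that being a forest is also sufficient. For digraphs it is not:
\begin{itemize}
\item the path $\rightarrow\rightarrow\rightarrow$ fails, by a construction of Kierstead and Trotter~\cite{kt};
\item the path $\rightarrow\leftarrow\rightarrow$ fails, because of the shift graphs, as Gy\'arf\'as~\cite{gyarfasproblem} observed.
\end{itemize}
Kierstead and R\"odl~\cite{kr} asked about the other two orientations of the three-edge path, and about {\em oriented stars},
the orientations of the graphs $K_{1,s}$. They settled both questions for digraphs with no cyclic triangle.
Aboulker et al.~\cite{aboulker} conjectured positive answers and proved further cases, and
Chudnovsky, Scott and Seymour~\cite{css} proved both conjectures. We give simpler proofs of their two theorems.
The first comes with an explicit bound.

\begin{thm}\label{path}
Both $\leftarrow\rightarrow\rightarrow$ and $\rightarrow\leftarrow\leftarrow$ are $\chi$-bounding. In fact, if one of them is not an induced
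subdigraph of $G$, and $\omega(G)\le\kappa$, then $\chi(G)\le\kappa2^{\kappa-1}$.
\end{thm}

The bound from~\cite{css} is doubly exponential in $\kappa$. There is a second known route. Chv\'atal~\cite{chvatal} showed that $\chi=\omega$ when $G$ is
acyclic, and Cook, Masa\v{r}\'{\i}k, Pilipczuk, Reinald and Souza~\cite{cook} showed that excluding any one orientation of the three-edge path
gives a partition into at most $(\kappa+7)^{\kappa+8.5}$ acyclic sets. We also go through acyclic sets, but we obtain $2^{\kappa-1}$ of them directly,
by deleting the neighbours of a single vertex. The proof is in section 2, and includes the case of Chv\'atal's theorem that we need.

\begin{thm}\label{stars}
If $H$ is an oriented star, then $H$ is $\chi$-bounding.
\end{thm}

The proof in~\cite{css} is by induction on the clique number. Its hard case is when the largest cliques are regular tournaments, and this
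calls for a structural lemma about such tournaments and a separate argument for triangles; acyclic digraphs form another case.
In section 3 we use induction on the size of the largest transitive tournament, and none of these cases arises. The new step is \ref{splice}, in which two
transitive tournaments are spliced to make a larger one. We keep three ideas from~\cite{css}: spread digraphs, the use of small
hitting sets, and the removal of the vertices with many neighbours in a blown-up directed cycle.

The only results we assume are Ramsey's theorem and its bipartite form.
In~\cite{css}, the path theorem is derived from a stronger statement about holes. Our proof of \ref{path} does not need that statement, but for completeness we
give a shortened proof of it in section 4.

\section{The three-edge path}

An induced path $a\dd b\dd c\dd d$ is {\em outward} if $b\to a$ and $c\to d$. Whichever way its middle edge points, an outward path is a copy of
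$\leftarrow\rightarrow\rightarrow$. We begin with an observation that does not involve directions; it is a variant of arguments in~\cite{css,chvatal}.

\begin{thm}\label{first}
Let $S$ be a linearly ordered stable set in $G$, and let $K$ be a nonempty clique of size $\omega(G)$, disjoint from $S$.
Suppose that each $x\in K$ has a neighbour in $S$, and let $f(x)$ be its first such neighbour. Then
$f(x)\dd x\dd y\dd f(y)$ is an induced path for some $x,y\in K$.
\end{thm}
\Proof
Choose $x\in K$ with $f(x)$ as late as possible. Since $K$ is a largest clique, some $y\in K$ is nonadjacent to $f(x)$.
Then $f(y)$ is strictly earlier than $f(x)$, and so it is nonadjacent to $x$. Finally, $f(x),f(y)$ are nonadjacent because $S$ is stable.~\bbox

The next statement is due to Chv\'atal~\cite{chvatal}.

\begin{thm}\label{acyclic}
If $G$ is acyclic and has no outward path, then $\chi(G)=\omega(G)$.
\end{thm}
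\Proof
We may assume that $G$ is non-null. Choose vertices $s_1,s_2,\ldots$ for as long as possible, where $s_i$ is a sink of the subdigraph induced on the
vertices neither equal nor adjacent to any of $s_1,\ldots,s_{i-1}$. They form a maximal stable set $S$. If $x\notin S$ and $s_i$ is its first neighbour in $S$,
then $x$ belongs to the subdigraph in which $s_i$ is a sink, and so $x\to s_i$. Hence any path given by \ref{first} would be outward.
It follows that $S$ meets every clique of size $\omega(G)$, and we apply induction to $G\setminus S$.~\bbox

Now we come to the main step. It is in the spirit of Gy\'arf\'as' argument for undirected paths~\cite{gyarfaspaths}, and
strong connectivity is used as in~\cite{cook}, to find an edge that points the right way.

\begin{thm}\label{dicolour}
Let $\kappa\ge1$. If $G$ has no outward path and $\omega(G)\le\kappa$, then $V(G)$ can be partitioned into $2^{\kappa-1}$ acyclic sets.
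\end{thm}
\Proof
We use induction on $\kappa$, the case $\kappa=1$ being trivial. Every directed cycle lies within a strong component, so a digraph has a
partition into $k$ acyclic sets as soon as each of its strong components does. Thus we may assume that $G$ is non-null and strongly connected. Choose a vertex $z$, and let $N$ be
its set of neighbours.

\claim{1}{If $C$ is the vertex set of a strong component of $G\setminus N$, then $\omega(C)<\kappa$.}
This is clear if $C=\{z\}$. Otherwise $z\notin C$, and $z$ has no neighbour in $C$. Take a directed path of $G$ from $C$ to $z$, and let $p$ be its last vertex that
belongs to $C$ or has a neighbour in $C$. Then $p\ne z$; let $q$ be the next vertex. Since $q$ has no neighbour in $C$, it follows that $p\notin C$, and so
$p$ has a neighbour in $C$. If $p$ also has a non-neighbour in $C$, then by strong connectivity there is an edge $x\to y$ within $C$ such that $x$ is adjacent to $p$ and $y$ is not. But then
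$y\dd x\dd p\dd q$ is an outward path. So $p$ is adjacent to all of $C$, and (1) follows.

\medskip
Also $\omega(N)<\kappa$. By the inductive hypothesis, each of $N$ and $V(G)\setminus N$ can therefore be partitioned into $2^{\kappa-2}$ acyclic sets.~\bbox

\noindent{\bf Proof of \ref{path}.}\ \
Reversing all edges if necessary, we may assume that $G$ has no outward path. By \ref{acyclic}, each of the $2^{\kappa-1}$ sets
given by \ref{dicolour} is $\kappa$-colourable.~\bbox

\section{Stars}

We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbours and in-neighbours of $v$, and $A\Rightarrow B$ if $a\to b$ for all $a\in A$ and $b\in B$.
A {\em $t$-chain} is a set of vertices $\{v_1,\ldots,v_t\}$ with $v_i\to v_j$ for all $i<j$, that is, a transitive tournament. Its {\em source} is $v_1$.

Following~\cite{css}, we call a digraph {\em $\lambda$-spread} if for every vertex $v$, there is an edge (in some direction) between any $\lambda$-subset of $N^+(v)$ and any
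$\lambda$-subset of $N^-(v)$. Let $H$ be an oriented star, and let $G$ have no induced copy of $H$ and satisfy $\omega(G)\le\kappa$.
By Ramsey's theorem~\cite{ramsey}, there exists $\lambda\ge1$, depending only on $H$ and $\kappa$, such that any $\lambda$ vertices of $G$ include a stable set of size $|V(H)|$.
Then $G$ is $\lambda$-spread, since otherwise two such stable sets and $v$ would include an induced copy of $H$. Moreover, $G$ has no $(\kappa+1)$-chain.

So it suffices to show that for all $\lambda,t\ge1$, the $\lambda$-spread digraphs with no $(t+1)$-chain have bounded chromatic number. We do this
by induction on $t$; when $t=1$ there are no edges. For the rest of the section, we fix $\lambda\ge1$, $t\ge2$ and $\tau\ge1$ such that
\begin{itemize}
\item every $\lambda$-spread digraph with no $t$-chain is $\tau$-colourable.
\end{itemize}
Call a digraph {\em admissible} if it is $\lambda$-spread and has no $(t+1)$-chain. This property passes to induced subdigraphs.
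Put $\Lambda=2\lambda^2$. A {\em ring} is the union of three sets $A,B,C$, each of size $\Lambda$, with $A\Rightarrow B\Rightarrow C\Rightarrow A$; there is no condition on the edges inside $A$, $B$ or $C$.
We will bound the chromatic number of admissible digraphs with no ring, and then partition every admissible digraph into boundedly many sets that include no ring.

Two standard tools are needed. The first is the bipartite Ramsey theorem (see~\cite{beineke}): for all $k,m\ge1$ there exists $R(k,m)$ such that if $|A|,|B|\ge R(k,m)$ and
$A\times B$ is coloured with $k$ colours, then $A'\times B'$ is monochromatic for some $m$-subsets $A'\subseteq A$ and $B'\subseteq B$. Here is the second.

\begin{thm}\label{avoid}
Let $V$ be a finite set, and for each $v\in V$ let $F(v)$ be a set of size at most $k$ with $v\notin F(v)$. Then $V$ can be partitioned into $2k+1$ sets,
none of which contains both an element $v$ and a member of $F(v)$.
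\end{thm}
\Proof
Join each $v\in V$ to the members of $F(v)\cap V$. Every non-null subgraph of the resulting graph has average degree at most $2k$, so the graph is $(2k+1)$-colourable.~\bbox

Rings will be found as follows.

\begin{thm}\label{splice}
There exists $n$ such that the following holds for every admissible digraph $G$. Let $U$ be a set of $\Lambda$ vertices, and let $K_1,\ldots,K_n$ be pairwise disjoint $t$-chains,
each with a partition into sets $K_i^-,K_i^+$ such that $K_i^-\Rightarrow U\Rightarrow K_i^+$. Then $G$ has a ring.
\end{thm}
\Proof
Let $m=R(2t^2,\Lambda)$ and $n=(t+1)m$. After renumbering, we may assume that $K_1^-,\ldots,K_m^-$ all have the same size. Fix $u\in U$.

For $1\le i,j\le m$, the set $K_i^-\cup\{u\}\cup K_j^+$ has $t+1$ vertices, and it would be a chain if $K_i^-\Rightarrow K_j^+$.
So there exist $x\in K_i^-$ and $y\in K_j^+$ such that either $y\to x$, or $x,y$ are nonadjacent. Colour the pair $(i,j)$ by the position of $x$ in $K_i$, the position of $y$ in $K_j$,
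and which of the two alternatives holds. This uses at most $2t^2$ colours, so there is a monochromatic product $I\times J$ with $|I|=|J|=\Lambda$.
Let $A$ consist of the vertices in the recorded position of the chains $K_i$ $(i\in I)$, and define $B$ likewise from the chains $K_j$ $(j\in J)$.
Then $|A|=|B|=\Lambda$ and $A\Rightarrow U\Rightarrow B$, and either $B\Rightarrow A$ or there is no edge between $A$ and $B$.
The second is impossible, since $A\subseteq N^-(u)$, $B\subseteq N^+(u)$ and $G$ is $\lambda$-spread. So $A\cup U\cup B$ is a ring.~\bbox

\begin{thm}\label{ringfree}
There exists $c$ such that every admissible digraph with no ring is $c$-colourable.
\end{thm}
\Proof
Take $n$ from \ref{splice}, and let
$$N=\lambda nt,\qquad M=N+3^N\Lambda,\qquad d=R(3,M),\qquad c=(2N+1)\tau+4d.$$
Let $G$ be admissible with $\chi(G)>c$; we must find a ring. Call a vertex $v$ {\em plentiful} if for every set $F$ of at most $N$ other vertices, some $t$-chain with
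source $v$ is disjoint from $F$. Let $Y$ be the set of plentiful vertices.

\claim{1}{There exist $W,T\subseteq Y$ with $|W|=|T|=M$ and $W\Rightarrow T$.}
For each $v\notin Y$, choose a set $F(v)$ of at most $N$ other vertices that meets every $t$-chain with source $v$. By \ref{avoid}, $V(G)\setminus Y$ can be partitioned into $2N+1$ sets
that include no $t$-chain. Each is $\tau$-colourable, and so $\chi(Y)>4d$. By \ref{avoid} again, the set of vertices in $Y$ with fewer than $d$ out-neighbours in $Y$ is $2d$-colourable, and the same holds for
in-neighbours. So some vertex $x$ has at least $d$ out-neighbours and at least $d$ in-neighbours in $Y$. Colour each pair $(a,b)\in(N^+(x)\cap Y)\times(N^-(x)\cap Y)$ according to whether $a\to b$, or $b\to a$, or neither.
There is a monochromatic product of two $M$-sets, and its colour is not the third one, since $M\ge\lambda$. This gives (1).

\medskip
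Choose distinct $v_1,\ldots,v_n\in T$. For each $i$, choose $\lambda$ $t$-chains with source $v_i$, in such a way that no two of the $\lambda n$ chains share any vertex except a common source.
This can be done one chain at a time, because each $v_i$ is plentiful and there are never more than $N$ vertices to avoid. Let $F$ be the union of these chains, so $|F|\le N$.
Since $|W\setminus F|\ge3^N\Lambda$, there is a set $U\subseteq W\setminus F$ of $\Lambda$ vertices that all have the same out-neighbours in $F$ and the same in-neighbours in $F$.

For each $i$ we have $U\subseteq N^-(v_i)$, and so fewer than $\lambda$ out-neighbours of $v_i$ have no neighbour in $U$. Hence in one of the $\lambda$ chains with source $v_i$, say $K_i$, every vertex has a
neighbour in $U$. By the choice of $U$, each $x\in K_i$ satisfies $\{x\}\Rightarrow U$ or $U\Rightarrow\{x\}$. Now \ref{splice}, applied to $U$ and $K_1,\ldots,K_n$, gives a ring.~\bbox

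It remains to get rid of the rings. The next proof condenses results 3.4--3.6 of~\cite{css}. Its last step resembles the colouring of
dipolar sets~\cite{acn,cook} and semi-dipolar sets~\cite{mpr}.

\begin{thm}\label{remove}
There exists $k$ such that the vertices of every admissible digraph can be coloured (not necessarily properly) with $k$ colours so that no ring is monochromatic.
\end{thm}
\Proof
Let $h=6\Lambda\tau$, $b=6\lambda\Lambda+\lambda$ and $k=hb$. Let $G$ be admissible. We use induction on $|V(G)|$, and may assume that $G$ has a ring $X$.
Let $Z$ be the set of all vertices that have at least $\lambda$ out-neighbours in $X$ or at least $\lambda$ in-neighbours in $X$. Then $X\subseteq Z$.
Also $Z$ is covered by the $6\Lambda$ sets $N^+(x),N^-(x)$ $(x\in X)$, none of which includes a $t$-chain, and so $\chi(Z)\le h$.

\claim{1}{Each $z\in Z$ has fewer than $b$ in-neighbours outside $Z$, or fewer than $b$ out-neighbours outside~$Z$.}
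Suppose first that some $x\in X$ has $\lambda$ out-neighbours outside $Z$. Together they have at most $\lambda(2\lambda-2)=\Lambda-2\lambda$ neighbours in $X$.
But $x$ has at least $\Lambda$ in-neighbours in $X$, so at least $\lambda$ of these are adjacent to none of the $\lambda$ out-neighbours, which is impossible as $G$ is $\lambda$-spread.
So each $x\in X$ has fewer than $\lambda$ out-neighbours outside $Z$, and similarly fewer than $\lambda$ in-neighbours outside $Z$. Consequently fewer than $6\lambda\Lambda$ vertices outside $Z$ have a neighbour in $X$.

Now let $z\in Z$. By symmetry we may assume that $z$ has at least $\lambda$ out-neighbours in $X$. Then fewer than $\lambda$ in-neighbours of $z$ have no neighbour in $X$, and so $z$ has fewer than
$b$ in-neighbours outside $Z$. This gives (1).

\medskip
Colour $G\setminus Z$ by the inductive hypothesis. Divide the $k$ colours into $h$ palettes of size $b$, and partition $Z$ into stable sets $Z_1,\ldots,Z_h$.
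By (1), each $z\in Z_i$ can be given a colour from the $i$th palette that appears on none of its in-neighbours outside $Z$, or on none of its out-neighbours outside $Z$.
Adjacent vertices of $Z$ use different palettes. So each vertex of $Z$ is a source or a sink within its colour class, and lies in no monochromatic ring.~\bbox

\noindent{\bf Proof of \ref{stars}.}\ \
With $c$ from \ref{ringfree} and $k$ from \ref{remove}, every admissible digraph is $ck$-colourable. This completes the induction on $t$, and, as explained at the
start of the section, \ref{stars} follows.~\bbox

\section{Long holes}

Nothing in this section is needed for \ref{path} or \ref{stars}. A {\em long hole} is an induced cycle of the underlying graph with at least five vertices. It is {\em disoriented} unless its edges all point
the same way around the cycle, or alternate in direction. The following is result 2.1 of~\cite{css}. We follow the plan of the proof given there, with its levels and its minimal set $R$, but
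\ref{first} and a pigeonhole argument replace the case analysis.

\begin{thm}\label{holes}
For each $\kappa$, the digraphs with clique number at most $\kappa$ and no disoriented long hole have bounded chromatic number.
\end{thm}
\Proof
By induction, we may assume that $\kappa\ge2$ and that $\tau\ge1$ is a bound for $\kappa-1$. Let $G$ be such a digraph; we may assume it is connected.
Say that an induced path $a\dd b\dd c\dd d$ {\em closes} if some path between $a$ and $d$ has no internal vertex equal or adjacent to $b$ or $c$.
A shortest such path completes a long hole, which is not disoriented. Therefore
$$\hbox{if $a\dd b\dd c\dd d$ closes, then $a\to b$ if and only if $c\to d$.}\eqno(*)$$
Fix a vertex $z$, and let $L_i$ be the set of vertices at distance $i$ from $z$.

\claim{1}{If $A\subseteq L_i$ and $B\subseteq L_{i+1}$, and each vertex of $B$ has a neighbour in $A$, then $\chi(B)\le2\tau\chi(A)$.}
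Treating each colour class of $A$ separately, we may assume that $A$ is stable. Order $A$, and split $B$ into two parts according to the direction of the edge between $x\in B$ and its first neighbour $f(x)$ in $A$.
If one part includes a clique of size $\kappa$, then \ref{first} gives an induced path $f(x)\dd x\dd y\dd f(y)$ with $x,y$ in that part. This path closes through $L_0\cup\cdots\cup L_{i-1}$, and violates $(*)$.
So both parts are $\tau$-colourable, and (1) holds.

\medskip
In particular $\chi(L_i)\le(2\tau)^i$. Since $z$ was arbitrary, every ball of radius six has chromatic number less than $(2\tau)^7$.
We will show that $\chi(L_s)\le(2\tau)^7$ for all $s$, and hence that $\chi(G)\le2(2\tau)^7$. Suppose instead that some component of the subgraph induced on $L_s$ has vertex set $S$ with $\chi(S)>(2\tau)^7$.
Then $s>7$; let $r=s-4$.

A {\em descent} is a path $a_0\dd\cdots\dd a_4$ with $a_i\in L_{r+i}$ for each $i$, and $a_4\in S$. Choose $R\subseteq L_r$ minimal such that every vertex of $S$ ends a descent that starts in $R$.
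Applying (1) four times gives $\chi(S)\le(2\tau)^4\chi(R)$, and so $\chi(R)>4$. By minimality, for each vertex of $R$ we can choose a descent starting there whose end is reached by no descent from another vertex of $R$.
Since $\chi(R)>4$, two of the chosen descents, say $a_0\dd\cdots\dd a_4$ and $b_0\dd\cdots\dd b_4$, have $a_0,b_0$ adjacent and satisfy
$$a_0\to a_1\iff b_0\to b_1,\qquad\qquad a_2\to a_3\iff b_2\to b_3.$$
By their choice, these descents are disjoint, and for $0\le i\le3$, $a_i$ is nonadjacent to $b_{i+1}$ and $b_i$ is nonadjacent to $a_{i+1}$.
The vertices $a_1,b_1$ are adjacent, for otherwise $a_1\dd a_0\dd b_0\dd b_1$ is an induced path that closes through $L_{r+2}\cup L_{r+3}\cup S$ and violates $(*)$.

Some $v\in S$ has distance at least seven from $a_1$. Walk from $a_3$ to $a_4$, within $S$ to $v$, backwards along a descent to $L_r$, through $L_0\cup\cdots\cup L_{r-1}$ to $b_0$, and then to $b_1$.
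No internal vertex of this walk is equal or adjacent to $a_1$ or $a_2$, so the induced path $b_1\dd a_1\dd a_2\dd a_3$ closes. By $(*)$, $b_1\to a_1$ if and only if $a_2\to a_3$.
Symmetrically, $a_1\to b_1$ if and only if $b_2\to b_3$. Thus $b_1\to a_1$ if and only if $a_1\to b_1$, a contradiction.~\bbox

\end{document}
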